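\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{D_{KL}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hL}{{\widehat\Lambda}}
\newcommand{\hF}{\widehat F}
\newcommand{\hp}{\widehat p}
\newcommand{\hth}{\widehat\theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The Exact Order of the Regret in Competitive Distribution Estimation}
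\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How closely can a distribution on $k$ symbols be estimated from $n$ observations, compared with an oracle that knows the distribution up to a relabeling? Han, Niles-Weed, Shen and Wu showed that an estimator based on the non-parametric maximum likelihood estimator (NPMLE) has Kullback--Leibler regret $O((n^{-2/3}\wedge \frac kn)\log^{14}(nk))$ under Poisson sampling. They asked for a bound free of the alphabet size, and for a theory with fixed sample size. We answer both questions and remove all logarithms: for every $n$ and $k$, and in both sampling models, the minimax regret is of order exactly $n^{-2/3}\wedge\frac kn$. The NPMLE attains it once a small correction is applied to the symbols seen exactly once. The correction is needed: without it, the regret is of order exactly $(n^{-2/3}\wedge\frac kn)+\frac{\log k}{n}$.
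\end{abstract}

\tableofcontents

\section{Introduction}

In a sample of words, species or genetic variants, most possible outcomes appear rarely or never. Their probabilities are poorly estimated one at a time, and good estimators pool information across outcomes. The Good--Turing estimator \cite{Good53} is the classical example. Worst-case risk does not reward such pooling, since no estimator has small worst-case risk when the alphabet is much larger than the sample.

Orlitsky and Suresh \cite{OS15} therefore measured an estimator by its \emph{regret}: its excess risk over an oracle that is told all the probabilities, but not which symbol carries which. Building on \cite{AJOS13}, they showed that a variant of Good--Turing has regret $n^{-1/2}$ up to logarithmic factors, however large the alphabet. They also proved a lower bound of $n^{-2/3}\wedge\frac kn$, again up to logarithmic factors. Han, Niles-Weed, Shen and Wu \cite{HNSW25} closed the polynomial gap by combining empirical Bayes \cite{Robbins56} with the NPMLE \cite{KW56}. To our knowledge, their bound $O((n^{-2/3}\wedge\frac kn)\log^{14}(nk))$ is the best one available.

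Three questions remained. The upper and lower bounds differ by powers of a logarithm. The upper bound diverges as $k\to\infty$, so that uniformly in $k$ the best known exponent was still $1/2$. Finally, the analysis requires a Poisson sample size. The last two are posed as open problems in \cite{HNSW25}. This paper settles all three.

\subsection{Preliminaries}

Let $n\ge1$ and $k\ge2$ be integers, and let $p^\star$ belong to the set $\Delta_k$ of probability vectors on $[k]$. We observe counts $N=(N_1,\dots,N_k)$ from one of two models. In the \emph{Poisson model} the $N_i\sim\mathsf{Poi}(np_i^\star)$ are independent. In the \emph{multinomial model} they are the counts of exactly $n$ independent draws from $p^\star$. Write $|N|=\sum_iN_i$, and let $\Phi_y=\#\{i:N_i=y\}$ be the profile.

The risk of an estimator $\hp=\hp(N)\in\Delta_k$ is $r_n(p^\star,\hp)=\E\,\KL(p^\star\|\hp)$. An estimator is \emph{permutation invariant} (PI) if permuting the counts permutes its output in the same way. The \emph{PI oracle} $\hp^{\PI}$ is the PI estimator of least risk at $p^\star$, and
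\[
\reg(\hp)=\sup_{p^\star\in\Delta_k}\big[r_n(p^\star,\hp)-r_n(p^\star,\hp^{\PI})\big].
\]

The oracle has a well-known Bayesian description \cite{GR09,HNSW25}. In the \emph{relabeled experiment}, draw a uniform permutation $\pi$, set $p_i=p^\star_{\pi(i)}$, and sample $N$ from $p$. For any estimator $\hp$, conditioning on $N$ shows that its average risk exceeds that of the PI rule $\E[p\,|\,N]$ by $\E\,\KL(\E[p\,|\,N]\,\|\,\hp)$. Hence $\hp^{\PI}=\E[p\,|\,N]$, and
\begin{equation}\label{eq:identity}
\reg(\hp)\ \ge\ \sup_{p^\star}\E\,\KL(\hp^{\PI}\|\hp),\qquad\text{with equality if $\hp$ is PI.}
\end{equation}
Unless stated otherwise, expectations refer to the relabeled experiment. The letters $c,C,n_0$ denote positive absolute constants, and $c,C$ may change from line to line.

\subsection{NPMLE-based estimator}

Let $f_\theta(y)=e^{-\theta}\theta^y/y!$. For a finite measure $\Gamma$ on $\R_+$, the Poisson mixture and its posterior mean are
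\[
f_\Gamma(y)=\int f_\theta(y)\,\Gamma(d\theta),\qquad
\theta_\Gamma(y)=(y+1)\frac{f_\Gamma(y+1)}{f_\Gamma(y)}.
\]
The NPMLE $\widehat G$ is the probability measure on $\R_+$ that maximizes $\sum_i\log f_G(N_i)$. In both sampling models we use
\begin{equation}\label{eq:est}
\hp_i\ \propto\ \theta_{\widehat G}(N_i)+\frac{\one\{N_i=0\}}{k}+\frac{\one\{N_i=1\}}{n}.
\end{equation}
Apart from the last term, this is the estimator of \cite{HNSW25}. It has no tuning parameter.

\begin{theorem}\label{thm:main}
In both sampling models, for all $n\ge1$ and $k\ge2$, the estimator \eqref{eq:est} satisfies
\[
\reg(\hp)\le C\Big(n^{-2/3}\wedge\frac kn\Big).
\]
\end{theorem}

The lower bound of \cite{OS15} also holds without its logarithms.

\begin{theorem}\label{thm:lower}
In both sampling models, for all $n\ge1$ and $k\ge2$, every estimator $\widetilde p$ satisfies
\[
\reg(\widetilde p)\ge c\Big(n^{-2/3}\wedge\frac kn\Big).
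\]
\end{theorem}

We can also determine the regret of the estimator in \cite[Theorem 1.1]{HNSW25} itself.

\begin{theorem}\label{thm:original}
Fix $C_0\ge1$ and let $\hp^{\,\circ}_i\propto\theta_{\widehat G}(N_i)+k^{-C_0}\one\{N_i=0\}$. In both sampling models, for all $n\ge1$ and $k\ge2$,
\[
\reg(\hp^{\,\circ})\asymp\Big(n^{-2/3}\wedge\frac kn\Big)+\frac{\log k}{n},
\]
with implied constants depending only on $C_0$.
\end{theorem}

Thus $\hp^{\,\circ}$ has the minimax order exactly when $\log k=O(n^{1/3})$, and for fixed $n$ its regret tends to infinity with $k$. The cause is that, when no symbol repeats, the NPMLE treats seen and unseen symbols alike. The last term of \eqref{eq:est} repairs this.

\subsection{Discussion}

Because Theorem \ref{thm:main} is uniform in $k$, the rate $n^{-2/3}$ extends to countably infinite alphabets, where the unseen symbols are estimated through their total mass (Appendix \ref{sec:infinite}). We have not optimized any constant, and we do not determine the leading constant of the minimax regret.

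Several related works sharpen ingredients of \cite{HNSW25} in other settings. Liang and Han \cite{LH25}, following \cite{GR09,HN24}, refine the comparison of the PI oracle with its separable approximation under squared loss. For Gaussian mixtures, Chen and Wu \cite{CW26} sharpen the inequality of Jiang and Zhang \cite{JZ09} between regret and Hellinger distance (see \cite{SW22} for the Poisson analogue), and Hundrieser and Manole \cite{HM26} obtain optimal Hellinger rates for the NPMLE. In those problems the optimal rates do contain logarithms. It is the constraint $\sum_ip_i^\star=1$ that removes them here.

\subsection{Proof techniques}

As in \cite{HNSW25}, we pass through the \emph{separable oracle}, which is the Bayes rule whose prior is the empirical distribution of the $np_i^\star$. The new element is that every step is carried out one scale at a time.

Consider the counts in $[T^2,4T^2)$. Poisson noise at this level has size $T$, so this range holds about $T$ distinguishable windows. It also holds $O(n/T^2)$ symbols, that is, $O(n/T^3)$ per window. We show that it contributes
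\[
\frac Tn\,\log^{O(1)}\Big(3+\frac n{T^3}\Big)
\]
to the regret when $n^{1/4}\le T\le n^{1/3}$. The logarithm involves the occupancy of a window, and not $n$ or $k$. The sum over dyadic $T$ is therefore dominated by $T\asymp n^{1/3}$, where the occupancy is constant. The other counts are easier.

\subsubsection{Competing against the separable oracle}
The NPMLE is a global optimizer, and a global Hellinger bound does not tell at which scale its error lies. We integrate its optimality condition against a slowly varying cutoff to obtain a local bound. The optimality condition is turned into a bounded empirical process by a convexity device of van de Geer \cite{vdG96}. We then approximate the normalized difference of the two mixtures by polynomials, and bound its increments by an inequality for polynomial derivatives. This last idea is used by Chen and Wu \cite{CW26} for Gaussian mixtures. We apply it on short cells, with degree set by the occupancy.

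\subsubsection{Comparing the PI oracle to the separable oracle}
Given the counts, the unknown labeling is a random perfect matching. We bound its entropy by Radhakrishnan's method of revealing edges in random order \cite{Rad97}; see \cite{CK09,AR19} for versions involving edge marginals, and \cite{ACSS21} for permanents in distribution estimation. The result is a deterministic inequality between the posteriors used by the two oracles (Lemma \ref{lem:matching}). It replaces the noisy interpolation and the $\chi^2$ bounds in \cite{HNSW25}. Since it is deterministic, it also applies to a fixed sample size.

\section{Regret analysis of the NPMLE: Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Notation}

Put $\theta^\star=np^\star$, $\theta=np$ and $\theta^{\PI}=\E[\theta\,|\,N]$. We work with unnormalized priors and mixtures:
\[
\Lambda=\sum_{j=1}^k\delta_{\theta_j^\star},\qquad \hL=k\widehat G,\qquad F=f_\Lambda,\qquad \hF=f_\hL .
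\]
Note that $F(y)>0$ for all $y\in\Z_+$. The separable oracle is $\theta_\Lambda(N_i)$. Let $\tau_0=1/k$, $\tau_1=1/n$ and $\tau_y=0$ for $y\ge2$, and set
\[
\hth(y)=\theta_\hL(y)+\tau_y,\qquad S_y=\sum_{i:N_i=y}\theta_i,\qquad \widehat S_y=\Phi_y\hth(y),\qquad \cE=\{|N|\le2n\}.
\]
Then $\hp_i=\hth(N_i)/Z$ with $Z=\sum_y\widehat S_y$, and $\Prob(\cE^c)\le e^{-n/3}$.

Let $\ell(a,b)=a\log(a/b)-a+b\ge0$, a jointly convex and homogeneous function. For $Y\subset\R_+$ define
\[
\cL(Y)=\sum_{i:N_i\in Y}\ell\big(\theta_i^{\PI},\hth(N_i)\big).
\]
For $q\in\Delta_k$ we have $\sum_i\ell(nq_i,\hth(N_i))=n\KL(q\|\hp)+\ell(n,Z)$. Therefore
\begin{equation}\label{eq:unnorm}
n\KL(p\|\hp)\le\sum_i\ell(\theta_i,\hth(N_i)),\qquad n\KL(\hp^{\PI}\|\hp)\le\cL(\Z_+).
\end{equation}

Let $T_-$, $T_0$ and $T_+$ be the least powers of two that are at least $\log^4n$, $n^{1/4}$ and $n^{1/3}$, respectively. Whenever they appear we assume $n\ge n_0$, so that in particular $T_-^2\le T_0$ and $9T_+^2\le n/2$. A \emph{scale} is a power of two $T\in[T_-,T_+]$. For a scale $T$ put
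\[
Y_T=[T^2,4T^2)\cap\Z,\qquad \lambda_T=\log(3+n/T^3)\in[1,\log n].
\]
Since $\lambda_{T'}\le\lambda_T+3\log(T/T')$ for $T'\le T$, we have
\begin{equation}\label{eq:scales}
\frac n{T^2}\le Te^{\lambda_T},\qquad \sum_{\text{scales }T'\le T}T'\lambda_{T'}^m\le CT\lambda_T^m\quad(0\le m\le10).
\end{equation}

\subsection{Proof outline}

The theorem follows from four propositions, each valid in both models. The first three are proved in Section \ref{sec:part1} and the last in Section \ref{sec:part2}.

\begin{proposition}[Small alphabets and large counts]\label{prop:large}
For all $n$, $\E\sum_i\ell(\theta_i,\hth(N_i))\le Ck$. For $n\ge n_0$, $\E[\one_\cE\cL([T_+^2,\infty))]\le Cn^{1/3}$.
\end{proposition}

\begin{proposition}[Small counts]\label{prop:small}
$\E[\one_\cE\cL([0,T_-^2))]\le Cn^{1/4}\log^{11}n$.
\end{proposition}

\begin{proposition}[NPMLE and separable oracle]\label{prop:sep}
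For every scale $T<T_+$,
\[
\E\Big[\one_\cE\sum_{y\in Y_T}\Phi_y\frac{(\theta_\hL(y)-\theta_\Lambda(y))^2}{y}\Big]\le C(T+T_0)\lambda_T^{10}.
\]
\end{proposition}

\begin{proposition}[Separable and PI oracles]\label{prop:PI}
For every scale $T$,
\[
\E\sum_{i:N_i\in Y_T}\frac{(\theta_i^{\PI}-\theta_\Lambda(N_i))^2}{N_i}\le CT\lambda_T^3.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound $Ck/n$ follows from \eqref{eq:unnorm} and Proposition \ref{prop:large}, because the regret is at most the worst-case risk.

For the other bound we use \eqref{eq:identity}. Lemma \ref{lem:npmle}(d) below gives $\KL(\hp^{\PI}\|\hp)\le C\log(1+n+|N|)$. This settles $n<n_0$, and by Cauchy--Schwarz it shows that $\cE^c$ contributes at most $C/n$.

Now let $n\ge n_0$, and suppose that $\cE$ holds and $N_i=y\in Y_T$. Lemma \ref{lem:elem}(c) and \eqref{eq:env} below give $|\hth(y)-y|\le C\sqrt y\log n\le y/2$. By Lemma \ref{lem:elem}(a),
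\[
\ell(\theta_i^{\PI},\hth(y))\le\frac{4(\theta_i^{\PI}-\theta_\Lambda(y))^2}{y}+\frac{4(\theta_\Lambda(y)-\theta_\hL(y))^2}{y}.
\]
The four propositions and \eqref{eq:scales} now yield
\[
\E[\one_\cE\cL(\Z_+)]\le Cn^{1/4}\log^{11}n+C\sum_{\text{scales }T}(T+T_0)\lambda_T^{10}+Cn^{1/3}\le Cn^{1/3},
\]
since $\lambda_{T_+}\le\log4$ and there are at most $\log n$ scales. Apply \eqref{eq:unnorm}.
\end{proof}

\subsection{Auxiliary results}

We have $f_\theta(y)=f_y(y)e^{-\ell(y,\theta)}$, and $f_y(y)\asymp(y+1)^{-1/2}$ by Stirling's formula. When $f_\Gamma(y)>0$, write $\E_\Gamma[\,\cdot\,|\,y]$ for expectation under the posterior $f_\theta(y)\Gamma(d\theta)/f_\Gamma(y)$. We measure the spread of this posterior by
\[
R_\Gamma(y)=\E_\Gamma\big[e^{\ell(y,\theta)/2}\,\big|\,y\big]=\frac{\int\kappa_\theta(y)\Gamma(d\theta)}{f_\Gamma(y)}\ \ge1,
\qquad\text{where}\quad \kappa_\theta(y)=f_y(y)e^{-\ell(y,\theta)/2}.
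\]

\begin{lemma}\label{lem:elem}
Let $a\ge0$, $b>0$ and $y\ge1$.
\begin{itemize}
\item[(a)] $(\sqrt a-\sqrt b)^2\le\ell(a,b)\le(a-b)^2/b$, and $\ell(a,b)\le9(1+\log_+\frac ab)(\sqrt a-\sqrt b)^2$.
\item[(b)] Both $|b-y|/\sqrt y$ and $\sqrt y\,|\log(b/y)|$ are at most $1+3\ell(y,b)$.
\item[(c)] $|\theta_\Gamma(y)-y|\le\sqrt y\,(1+6\log R_\Gamma(y))$, and $\ell(a,\theta_\Gamma(y))\le C[(a-y)^2/y+R_\Gamma(y)]$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first two bounds follow from $\log x\le x-1$. For the third, use the second if $a\le4b$, and $\ell(a,b)\le a\log(a/b)$ otherwise.

(b) We have $|b-y|\le2\sqrt y\,|\sqrt b-\sqrt y|+(\sqrt b-\sqrt y)^2$, so (a) gives the first claim. With $z=\log(b/y)$, $\ell(y,b)=y(e^z-1-z)\ge y\min(z^2,|z|)/e$, which gives the second.

(c) Let $b=\theta_\Gamma(y)$. Jensen's inequality gives $\ell(y,b)\le\E_\Gamma[\ell(y,\theta)\,|\,y]\le2\log R_\Gamma(y)$. Now use (a), (b) and the identity $\ell(a,b)=\ell(a,y)+\ell(y,b)+(a-y)\log(y/b)$.
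\end{proof}

The next lemma contains everything the upper bounds need about the sampling model, apart from the form of the likelihood and elementary binomial estimates.

\begin{lemma}\label{lem:model}
In both models the following hold conditionally on $\pi$.
\begin{itemize}
\item[(a)] $\Prob(N_i=y)\le Cf_{\theta_i}(y)$ if $y\le n/2$ or $\theta_i\le n/2$. In particular, $\E\Phi_y\le CF(y)$ for $y\le n/2$.
\item[(b)] For $\cS\subset[k]$, $\Prob(N_\cS=x)\le C\sqrt n\prod_{i\in\cS}f_{\theta_i}(x_i)$.
\item[(c)] If $g_1,\dots,g_k$ vanish on $(n/2,\infty)$ and $\bar g_i=\sum_yf_{\theta_i}(y)g_i(y)$, then
\[
\E\Big(\sum_i\big(g_i(N_i)-\bar g_i\big)\Big)^2\le C\sum_i\sum_yf_{\theta_i}(y)g_i(y)^2.
\]
\item[(d)] For any $g\ge0$, $\E[S_y\,g(\Phi_{y+1}+1)]\le(y+1)\sup_{m\ge1}mg(m)$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a)--(c) are clear in the Poisson model. In the multinomial model, with $\theta(\cS)=\sum_{i\in\cS}\theta_i$,
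\[
\Prob(N_\cS=x)=\frac{f_{n-\theta(\cS)}(n-|x|)}{f_n(n)}\prod_{i\in\cS}f_{\theta_i}(x_i).
\]
Since $f_t(y)\le C/\sqrt{1+t\vee y}$, the fraction is always at most $C\sqrt n$. It is at most $C$ if $|x|\le n/2$ or $\theta(\cS)\le n/2$. This gives (a) and (b).

For (c), split $[k]$ into the longest initial segment $\cS$ with $\theta(\cS)\le n/2$, the next index, and the rest. The first and third groups each have total rate at most $n/2$, so each of their laws is at most $C$ times the Poisson law. The single index is handled by (a).

For (d), the law $P$ of $N$ satisfies $\theta_iP(x)\le(x_i+1)P'(x+e_i)$. Here $P'=P$ in the Poisson model, and $P'$ is the law for $n+1$ draws in the multinomial model. Summing over $x$ and over $i$ with $x_i=y$ bounds the left side of (d) by $(y+1)\E_{P'}[\Phi_{y+1}g(\Phi_{y+1});\Phi_{y+1}\ge1]$.
\end{proof}

Let $\nu(y)=\Phi_y/\hF(y)$, with $\nu(y)=0$ when $\Phi_y=0$. It is classical \cite{Simar76,Lindsay83} that $\widehat G$ exists, is unique, has finite support, and is characterized by
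\begin{equation}\label{eq:kkt}
D(t):=\sum_y\nu(y)f_t(y)\le1\quad\text{for all }t\ge0,\qquad\text{with equality on the support of }\widehat G.
\end{equation}

\begin{lemma}\label{lem:npmle}
For all counts $N$:
\begin{itemize}
\item[(a)] $\int t\,\hL(dt)=\sum_i\theta_\hL(N_i)=|N|$.
\item[(b)] $\Phi_yf_y(y)\le\hF(y)\le k$ for $y\ge0$, and $\hF(y)\le|N|$ for $y\ge1$.
\item[(c)] $\theta_\hL(0)\ge\Phi_1/(ek)$, and $\theta_\hL(y)$ is nondecreasing in $y$ where it is defined.
\item[(d)] $\widehat S_y\ge c/(n+|N|)$ whenever $\Phi_y\ge1$, and $\KL(\hp^{\PI}\|\hp)\le C\log(1+n+|N|)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) At every atom $t$ of $\hL$, we have $0=tD'(t)=\sum_y\nu(y)(y-t)f_t(y)$. Integrating against $\hL$ gives $|N|=\sum_i\theta_\hL(N_i)$. The last sum equals $\int tD(t)\hL(dt)=\int t\,\hL(dt)$.

(b) Take $t=y$ in \eqref{eq:kkt} for the lower bound. For the last bound use (a) and $f_t(y)\le t$.

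(c) The first claim follows from (b), and the second from Cauchy--Schwarz.

(d) Suppose $\Phi_y\ge1$. For $y=0$, $\widehat S_0\ge\Phi_0/k\ge1/(1+|N|)$, because $k\le\Phi_0+|N|$. For $y=1$, $\widehat S_1\ge1/n$. For $y\ge2$, (b) and (c) give $\widehat S_y\ge y\hF(y)/\hF(y-1)\ge c/|N|$. Also $Z\le2|N|+1$ by (a). By symmetry, both $\hp^{\PI}$ and $\hp$ are constant on each class $\{i:N_i=y\}$. Their divergence is therefore the divergence between the class masses, which is at most $\max_{y:\Phi_y\ge1}\log(Z/\widehat S_y)$.
\end{proof}

The next lemma lets us treat the random weight $\nu$ as if it were the constant $1$.

\begin{lemma}\label{lem:env}
Let $\omega:\Z_+\to\R_+$ satisfy $\sum_y\omega(y)f_t(y)\le1$ for all $t\ge0$; both $\omega\equiv1$ and $\omega=\nu$ qualify. Then for all $t\ge0$ and $T\ge2$,
\[
\sum_{y\ge0}\omega(y)\kappa_t(y)\le C,\qquad \sum_{y\ge T^2}\omega(y)\kappa_t(y)\le\frac{Ct}{T^2}.
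\]
\end{lemma}
\begin{proof}
For $j^2\le y<(j+1)^2$ we have $\ell(y,(j+1)^2)\le4$, so the sum of $\omega(y)f_y(y)$ over these $y$ is at most $e^4$. Now use $\ell(y,t)\ge(\sqrt y-\sqrt t)^2$ and sum over $j$. This proves the first bound, and the second when $t\ge T^2/e^2$. If $t<T^2/e^2$ and $y\ge T^2$, then $e^{-\ell(y,t)/2}\le(et/y)^{y/2}\le(et/T^2)e^{1-y/2}$, while $\omega(y)f_y(y)\le1$.
\end{proof}

Integrating in $t$ and using Lemma \ref{lem:npmle}(a), we obtain
\begin{equation}\label{eq:env}
\sum_y\Phi_yR_\hL(y)\le Ck,\qquad
\sum_{y\ge T^2}\Phi_yR_\hL(y)\le\frac{C|N|}{T^2},\qquad
\sum_{y\ge T^2}f_\Gamma(y)R_\Gamma(y)\le\frac C{T^2}\int t\,\Gamma(dt).
\end{equation}

\section{Proof of Theorem \ref{thm:main} (Part 1): The NPMLE}\label{sec:part1}

\subsection{Proof of Proposition \ref{prop:large}}

For $N_i\ge1$, Lemma \ref{lem:elem}(c) and the inequality $\ell(a,b+\tau)\le\ell(a,b)+\tau$ give
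\begin{equation}\label{eq:trivial}
\ell(\theta_i,\hth(N_i))\le C\Big[\frac{(\theta_i-N_i)^2}{N_i}+R_\hL(N_i)\Big].
\end{equation}
By Lemma \ref{lem:elem}(b), $f_t(y)(t-y)^2/y\le C\kappa_t(y)$. So for $y_1\ge1$, conditionally on $\pi$,
\begin{equation}\label{eq:chi}
\E\Big[\frac{(\theta_i-N_i)^2}{N_i};\,N_i\ge y_1\Big]\le C\sum_{y\ge y_1}\kappa_{\theta_i}(y)+2\cdot\one\{\theta_i>n/2\}.
\end{equation}
Here we used Lemma \ref{lem:model}(a), and bounded the remaining case $\theta_i,N_i>n/2$ by $2\operatorname{Var}(N_i)/n\le2$. At most one index has $\theta_i>n/2$.

Take $y_1=T_+^2$. By convexity, $\ell(\theta_i^{\PI},\hth(N_i))\le\E[\ell(\theta_i,\hth(N_i))\,|\,N]$. Thus \eqref{eq:trivial}, \eqref{eq:chi}, Lemma \ref{lem:env} and \eqref{eq:env} give $\E[\one_\cE\cL([T_+^2,\infty))]\le Cn/T_+^2+C\le Cn^{1/3}$.

With $y_1=1$, the same estimates show that the seen symbols contribute at most $Ck$ to $\E\sum_i\ell(\theta_i,\hth(N_i))$. The unseen symbols contribute at most the expectation of
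\[
\sum_{i:N_i=0}\theta_i^2+S_0\log\frac1{\hth(0)}+\widehat S_0 .
\]
The first term has mean at most $\sum_j(\theta_j^\star)^2e^{-\theta_j^\star}\le k$. By Lemma \ref{lem:npmle}(c), $\hth(0)\ge(\Phi_1+1)/(ek)$. So Lemma \ref{lem:model}(d) bounds the mean of the second term by $\sup_mm\log_+(ek/m)\le k$. The third term is at most $\nu(0)\hF(1)+1\le k+1$. \qed

\subsection{Polynomial approximation on cells}

Define
\[
\bar\Lambda=\Lambda+\hL,\qquad \bar F=F+\hF,\qquad u=\frac{F-\hF}{\bar F}\in[-1,1],\qquad h=\bar Fu^2,\qquad \bar R=R_{\bar\Lambda}.
\]
Note that $h\ge(\sqrt F-\sqrt{\hF})^2$. When $\Phi_y\ge1$, put $\rho(y)=R_\Lambda(y)+R_\hL(y)$. Then $\bar R(y)\le\rho(y)$, since $\bar R(y)$ is a convex combination of the two summands. By \eqref{eq:env}, Lemma \ref{lem:model}(a) and \eqref{eq:scales}, for every scale $T$,
\begin{equation}\label{eq:budget}
\E\Big[\one_\cE\sum_{y\in Y_T}\big(\Phi_y\rho(y)+\bar F(y)\bar R(y)\big)\Big]\le CTe^{\lambda_T}.
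\end{equation}

Fix a scale $T$, and write $\lambda=\lambda_T$, $r=\lceil\lambda\rceil$ and $L=\lfloor T/(480\lambda)\rfloor$. For $n\ge n_0$ we have $L\ge16r^2$. Partition $Y_T$, deterministically, into $O(T\lambda)$ \emph{cells}, each consisting of between $L$ and $2L$ consecutive integers. Call a cell $I$ \emph{good} if $\bar R(y)\le e^\lambda$ for some $y\in I$, and put
\[
q_I=\frac1{|I|}\sum_{y\in I}u(y)^2+e^{-2\lambda}\le2 .
\]

\begin{lemma}\label{lem:cell}
On a good cell $I$:
\begin{itemize}
\item[(a)] $|u-v_I|\le e^{-\lambda}$ for some polynomial $v_I$ of degree at most $r$;
\item[(b)] $\max_I\bar F\le C\min_I\bar F$;
\item[(c)] $u(y)^2\le C\lambda^2q_I$ and $T^2(u(y+1)-u(y))^2\le C\lambda^8q_I$ for every $y\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $x\in I$ with $\bar R(x)\le e^\lambda$. Write $\E_x$ for $\E_{\bar\Lambda}[\,\cdot\,|\,x]$, and let $\xi=\sqrt x\log(\theta/x)$ be the rescaled posterior variable. Lemma \ref{lem:elem}(b) gives $\E_xe^{|\xi|/6}\le e^{1/6}\bar R(x)\le e^{2\lambda}$. For complex $s$ with $|s|\le s_0:=T/(60\lambda)$, Jensen's inequality then gives $\E_xe^{|s\xi|/\sqrt x}\le e^{1/5}<5/4$. Hence
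\begin{equation}\label{eq:mgf}
\big|\E_xe^{s\xi/\sqrt x}-1\big|\le1/4 .
\end{equation}
For integer $s$ in this range,
\[
\frac{\bar F(x+s)}{\bar F(x)}=\frac{x!\,x^s}{(x+s)!}\,\E_xe^{s\xi/\sqrt x},
\]
and the first factor lies in $[1-s^2/x,1]\subset[1/2,1]$. This proves (b).

Let $\sigma=d(\Lambda-\hL)/d\bar\Lambda\in[-1,1]$. By \eqref{eq:mgf}, the function
\[
U(x+s)=\frac{\E_x[\sigma e^{s\xi/\sqrt x}]}{\E_x[e^{s\xi/\sqrt x}]}
\]
is analytic and bounded by $2$ on $|s|<s_0$, and it agrees with $u$ at integers. The real interval $J=[\min I,\max I+1]$ has length $|I|\le s_0/4$. Let $v=v_I$ be the Taylor polynomial of $U$ at $x$ of degree $r$. Cauchy's estimates give, on $J$,
\[
|U-v|\le2\sum_{m>r}4^{-m}\le e^{-\lambda},\qquad |U'-v'|\le\frac2{s_0}\sum_{m>r}m4^{1-m}\le\frac{Ce^{-\lambda}}{s_0}.
\]
This proves (a).

Let $m_0=\max_J|v|$. The Markov brothers' inequality states that $\max_J|v'|\le2r^2m_0/|I|$. So $|v|\ge m_0/2$ on a subinterval of $J$ of length $|I|/(4r^2)\ge4$, which contains at least $|I|/(8r^2)$ points of $I$. Therefore $m_0^2\le32r^2|I|^{-1}\sum_{y\in I}v(y)^2\le64r^2q_I$. Part (c) follows, because $|U|\le m_0+e^{-\lambda}$ and $T|U'|\le C\lambda^3(m_0+e^{-\lambda})$ on $J$.
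\end{proof}

\subsection{A local Hellinger bound}

\begin{lemma}\label{lem:hell}
Let $\cH(T)=\sum_{y<T^2}h(y)$. For every scale $T\ge T_0$, $\E[\one_\cE\cH(T)]\le CT\lambda_T^2$.
\end{lemma}
\begin{proof}
\textbf{Step I: localizing the optimality condition.}
Let $w(t)=\min\{1,(2-\sqrt t/T)_+\}$. For $t\ge0$,
\[
\sum_yw(y)(\nu(y)-1)f_t(y)=w(t)(D(t)-1)+\eta(t),\qquad
\eta(t)=\sum_y(w(y)-w(t))(\nu(y)-1)f_t(y).
\]
We have $|w(y)-w(t)|f_t(y)\le T^{-1}|\sqrt y-\sqrt t|f_t(y)\le T^{-1}\kappa_t(y)$, and the left side vanishes if both $y$ and $t$ are at most $T^2$. Lemma \ref{lem:env} thus gives $|\eta(t)|\le Ct/T^3$ for all $t$. Integrate against $\Lambda-\hL$. By \eqref{eq:kkt}, the term $w(D-1)$ contributes at most zero. So on $\cE$,
\[
\sum_yw(y)(\nu(y)-1)(F(y)-\hF(y))\le\frac{Cn}{T^3}\le CT .
\]
Next, $z-1\ge2(z-1)/(z+1)$ for $z\ge0$. Applying this to $z=F/\hF$ where $\Phi_y\ge1$, we get for all $y$
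\[
(\nu-1)(F-\hF)\ge2\Phi u-(F-\hF)=h+2(\Phi-F)u .
\]
Consequently, on $\cE$,
\begin{equation}\label{eq:basic}
\sum_ywh\le2\sum_yw(F-\Phi)u+CT .
\end{equation}

\textbf{Step II: the empirical process.}
Let $V$ be the space of functions on $\{0,\dots,4T^2-1\}$ that are arbitrary below $T_-^2$ and are polynomials of degree at most $\lceil\lambda_{T'}\rceil$ on each cell of each scale $T'\le T$. It is deterministic, and \eqref{eq:scales} gives $\dim V\le T_-^2+C\sum_{T'\le T}T'\lambda_{T'}^2\le CT\lambda_T^2$. Give $V$ the norm $\|v\|^2=\sum_ywFv^2$, choose an orthonormal basis $(e_m)$, and set
\[
\Xi=\sum_m\Big(\sum_yw(F-\Phi)e_m\Big)^2 .
\]
By Lemma \ref{lem:model}(c) and $w^2\le w$, we have $\E\,\Xi\le C\dim V$.

Define $v\in V$ to be $u$ below $T_-^2$, $v_I$ on each good cell $I$, and $0$ on the other cells. Then $|u-v|\le1$. Moreover $|u-v|\le e^{-\lambda_{T'}}\bar R$ on $Y_{T'}$: on good cells because $\bar R\ge1$, and on the others because $\bar R>e^{\lambda_{T'}}$. By \eqref{eq:budget}, the remainder $W=\sum_{y<4T^2}(\Phi+F)|u-v|$ satisfies $\E[\one_\cE W]\le C\sum_{T'\le T}T'\le CT$. Finally,
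\[
2\sum_yw(F-\Phi)u\le2\sqrt\Xi\,\|v\|+2W\le4\Xi+\tfrac14\|v\|^2+2W\le4\Xi+\tfrac12\sum_ywh+3W .
\]
Substituting into \eqref{eq:basic} gives $\cH(T)\le\sum_ywh\le8\Xi+6W+CT$ on $\cE$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sep}}

Write $\lambda=\lambda_T$, and for $y\in Y_T$ with $\Phi_y\ge1$ put $d(y)=\theta_\Lambda(y)-\theta_\hL(y)$. Lemma \ref{lem:elem}(c) gives
\begin{equation}\label{eq:crude}
d(y)^2/y\le C(1+\log\rho(y))^2 .
\end{equation}
If $\rho(y)>e^\lambda$, the right side is at most $C\lambda^2e^{-\lambda}\rho(y)$. By \eqref{eq:budget}, these counts contribute at most $CT\lambda^2$.

Suppose instead that $\rho(y)\le e^\lambda$. Then the cell $I$ containing $y$ is good, and $\theta_{\bar\Lambda}(y)\le2y$ by Lemma \ref{lem:elem}(c). Substituting $(y+1)f_\Gamma(y+1)=\theta_\Gamma(y)f_\Gamma(y)$ into the definition of $u(y+1)$ gives the identity
\[
d(y)=2\theta_{\bar\Lambda}(y)\big(u(y+1)-u(y)\big)+u(y)^2d(y).
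\]
Together with \eqref{eq:crude} and Lemma \ref{lem:cell}(c), it shows that $d(y)^2/y\le C\lambda^8q_I$.

It remains to bound $\sum_{I\text{ good}}\Phi(I)q_I$, where $\Phi(I)=\sum_{y\in I}\Phi_y$, and $F(I)$ is defined likewise. We have $\Phi(I)\le2F(I)+X_I$ with $X_I=(\Phi(I)-F(I))^2/F(I)$, and $\E X_I\le C$ by Lemma \ref{lem:model}(c). By Lemma \ref{lem:cell}(b) and $q_I\le2$,
\[
\sum_{I\text{ good}}\Phi(I)q_I\le C\sum_{y\in Y_T}h(y)+2e^{-2\lambda}F(Y_T)+2\sum_IX_I .
\]
By Lemma \ref{lem:hell} at scale $\max(2T,T_0)$, the first term has mean at most $C(T+T_0)\lambda^2$ on $\cE$. The second is at most $CT$ by \eqref{eq:env} and \eqref{eq:scales}. The third has mean at most $CT\lambda$. \qed

\subsection{Proof of Proposition \ref{prop:small}}

Let $y<y_0:=T_-^2$. As in \cite{OS15,HNSW25}, we strengthen the oracle by telling it $S_y$. Since $\theta^{\PI}$ is constant on $\{i:N_i=y\}$,
\[
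\cL(\{y\})=\ell\big(\E[S_y\,|\,N],\widehat S_y\big)\le\E\big[\ell(S_y,\widehat S_y)\,\big|\,N\big].
\]
This vanishes if $\Phi_y=0$, so we work on $\cE\cap\{\Phi_y\ge1\}$. There $S_y/\widehat S_y\le Cn^2$ by Lemma \ref{lem:npmle}(d), and Lemma \ref{lem:elem}(a) gives
\begin{equation}\label{eq:smallH}
\ell(S_y,\widehat S_y)\le C\log n\,\Big(\sqrt{S_y}-\sqrt{\widehat S_y}\Big)^2 .
\end{equation}

For $t\ge4y_0$ we have $f_t(y)\le e^{-t/4}\le e^{-y_0}$. This has two consequences. First, by Lemma \ref{lem:npmle}(a,b),
\[
\theta_\hL(y)\le4y_0+|N|e^{-y_0}/\hF(y)\le5y_0 .
\]
Second, let $s_y=(y+1)F(y+1)=\sum_j\theta_j^\star f_{\theta_j^\star}(y)$. By Lemma \ref{lem:model}(c),
\[
\E(S_y-s_y)^2\le C\sum_j(\theta_j^\star)^2f_{\theta_j^\star}(y)\le C(y_0s_y+1).
\]
Use $(\sqrt a-\sqrt b)^2\le(a-b)^2/b$ if $s_y\ge1$, and $(\sqrt a-\sqrt b)^2\le|a-b|$ otherwise. In both cases $\E(\sqrt{S_y}-\sqrt{s_y})^2\le Cy_0$.

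Now apply the triangle inequality to the square roots of
\[
S_y,\qquad s_y,\qquad (y+1)\hF(y+1)=\theta_\hL(y)\hF(y),\qquad \theta_\hL(y)\Phi_y,\qquad \widehat S_y .
\]
The last two differ by $\Phi_y\tau_y\le2$. We find that $(\sqrt{S_y}-\widehat S_y^{1/2})^2$ is at most
\[
C\big(\sqrt{S_y}-\sqrt{s_y}\big)^2+Cy_0\Big(h(y+1)+h(y)+\frac{(\Phi_y-F(y))^2}{F(y)}+1\Big).
\]
The fraction has mean at most $C$ by Lemma \ref{lem:model}(c). Summing \eqref{eq:smallH} over $y<y_0$ and applying Lemma \ref{lem:hell},
\[
\E[\one_\cE\cL([0,y_0))]\le Cy_0\log n\,\big(y_0+\E[\one_\cE\cH(T_0)]\big)\le Cn^{1/4}\log^{11}n . \qed
\]

\section{Proof of Theorem \ref{thm:main} (Part 2): The PI oracle}\label{sec:part2}

\subsection{The main inequality}

Let $\psi(x)=x^2\log(e/x)$. On $[0,1]$ this function is increasing and at most $x$.

\begin{lemma}\label{lem:matching}
Let $A$ be a $K\times K$ matrix with positive entries whose rows $A_i$ sum to one. Draw a permutation $\sigma$ with probability $\prod_iA_{i\sigma(i)}/\per A$, and let $\mu_i=(\mu_{ij})_j$ be the law of $\sigma(i)$. Then
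\[
\sum_i\KL(\mu_i\|A_i)\le2\log\frac{e^{-K}}{\per A}+2e^6\sum_{i,j}\psi(A_{ij}).
\]
\end{lemma}
\begin{proof}
Following \cite{Rad97}, give the rows independent uniform times $t_i\in[0,1]$, independent of $\sigma$, and reveal the values $\sigma(i)$ in decreasing order of time. Let $m_i$ be the $\mu_i$-mass of the columns still unused just before row $i$ is revealed. Predict $\sigma(i)$ by $\mu_i$ conditioned on these columns. The chain rule and the nonnegativity of relative entropy give
\[
H(\sigma)\le\sum_i\E\log\frac{m_i}{\mu_{i\sigma(i)}} .
\]
Condition on $\sigma$ and on $t_i=t$, and put $x=\mu_{i\sigma(i)}$. Each column other than $\sigma(i)$ is unused with probability $t$, so $m_i$ has conditional mean $x+t(1-x)$. By Jensen's inequality,
\[
\E[\log m_i\,|\,\sigma]\le\int_0^1\log(x+t(1-x))\,dt=-1+\frac{x\log(1/x)}{1-x}\le-1+x\log\frac ex,
\]
with the obvious interpretation at $x=1$. Hence $H(\sigma)\le-\sum_{i,j}\mu_{ij}\log\mu_{ij}-K+\sum_{i,j}\psi(\mu_{ij})$. On the other hand, $H(\sigma)=\log\per A-\sum_{i,j}\mu_{ij}\log A_{ij}$. Comparing the two,
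\begin{equation}\label{eq:selfbound}
\sum_i\KL(\mu_i\|A_i)\le\log\frac{e^{-K}}{\per A}+\sum_{i,j}\psi(\mu_{ij}).
\end{equation}
Let $x,a\in(0,1]$. If $x\ge e^3a$, then $\psi(x)\le x\le\frac12\ell(x,a)$. Otherwise $\psi(x)\le e^6\psi(a)$. Since $\sum_j\ell(\mu_{ij},A_{ij})=\KL(\mu_i\|A_i)$, the last sum in \eqref{eq:selfbound} is at most half of the left side plus $e^6\sum_{i,j}\psi(A_{ij})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:PI}}

In both models, the posterior of $\pi$ given $N$ is proportional to $\prod_if_{\theta^\star_{\pi(i)}}(N_i)$. Put
\[
P_i(j)=\Prob(\pi(i)=j\,|\,N),\qquad Q_y(j)=f_{\theta_j^\star}(y)/F(y).
\]
Then $\theta_i^{\PI}$ and $\theta_\Lambda(N_i)$ are the means of $\theta_j^\star$ under $P_i$ and $Q_{N_i}$. Write $\lambda=\lambda_T$. Steps I and II prove that
\begin{equation}\label{eq:TV}
\E\sum_{i:N_i\in Y_T}\TV(P_i,Q_{N_i})^2\le CT\lambda .
\end{equation}

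\paragraph{Step I: isolating the scale.}
Let $B=\{j:T^2/4\le\theta_j^\star\le9T^2\}$ and $K=|B|\le4n/T^2\le4Te^\lambda$. For $j\notin B$ and $y\in Y_T$ we have $\ell(y,\theta_j^\star)\ge T^2/4$. So Lemma \ref{lem:env} gives
\begin{equation}\label{eq:leak}
\sum_{j\notin B}\sum_{y\in Y_T}f_{\theta_j^\star}(y)\le e^{-T^2/8}\sum_j\sum_{y\ge T^2}\kappa_{\theta_j^\star}(y)\le Cne^{-T^2/8}\le C .
\end{equation}
If $K=0$, this and Lemma \ref{lem:model}(a) already give \eqref{eq:TV}. Assume $K\ge1$.

We reveal the set $\cS=\pi^{-1}(B)$ to the oracle; a similar conditioning on cluster membership is used in \cite{HNSW25}. Let $\mu_i$ be the law of $\pi(i)$ given $(N,\cS)$. Let $F_B=\sum_{j\in B}f_{\theta_j^\star}$, and let $Q_y^B(j)=f_{\theta_j^\star}(y)/F_B(y)$ for $j\in B$. Then $\TV(Q_y^B,Q_y)=Q_y(B^c)$. By Pinsker's inequality,
\[
\TV(\mu_i,Q_{N_i})^2\le\one\{i\in\cS\}\KL(\mu_i\|Q_{N_i}^B)+2Q_{N_i}(B^c)+\one\{i\notin\cS\}.
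\]
Summed over $i$ with $N_i\in Y_T$, the last two terms have mean at most $C$, by Lemma \ref{lem:model}(a) and \eqref{eq:leak}. Since $P_i=\E[\mu_i\,|\,N]$, convexity bounds the left side of \eqref{eq:TV} by
\[
C+\E\sum_{i\in\cS}\KL(\mu_i\|Q_{N_i}^B).
\]

\paragraph{Step II: applying the main inequality.}
Given $(N,\cS)$, the bijection $\pi|_\cS:\cS\to B$ has the law in Lemma \ref{lem:matching}, with $A_{ij}=Q^B_{N_i}(j)$. Define two probability mass functions on $\Z_+^\cS$:
\[
\mathsf P(x)=\frac1{K!}\sum_{\sigma:\cS\to B\text{ bijective}}\ \prod_{i\in\cS}f_{\theta^\star_{\sigma(i)}}(x_i),\qquad
\mathsf Q(x)=\prod_{i\in\cS}\frac{F_B(x_i)}K .
\]
Then $\per A=\frac{K!}{K^K}\frac{\mathsf P(N_\cS)}{\mathsf Q(N_\cS)}\ge e^{-K}\frac{\mathsf P(N_\cS)}{\mathsf Q(N_\cS)}$. By Lemma \ref{lem:model}(b), the law of $N_\cS$ given $\cS$ is at most $C\sqrt n\,\mathsf P$. Hence
\[
\E\log\frac{e^{-K}}{\per A}\le\log\E\frac{\mathsf Q(N_\cS)}{\mathsf P(N_\cS)}\le\log(C\sqrt n)\le T .
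\]

For the other term, $a\log(e^{-\lambda}/a)\le e^{-\lambda}$ gives $\psi(a)\le2\lambda a^2+e^{-\lambda}a$. So $\sum_j\psi(Q_y^B(j))\le2\lambda\max_jQ_y^B(j)+e^{-\lambda}$. All rates in $B$ are at most $n/2$, so Lemma \ref{lem:model}(a) gives
\[
\E\sum_{i\in\cS}\sum_{j\in B}\psi(A_{ij})\le C\lambda\sum_{y\ge0}\max_{j\in B}f_{\theta_j^\star}(y)+Ke^{-\lambda}\le CT\lambda .
\]
In the last step we bounded the maximum by $f_y(y)$ for $y\le9T^2$, and by $f_{9T^2}(y)$ for larger $y$. This proves \eqref{eq:TV}.

\paragraph{Step III: from posteriors to means.}
Let $N_i=y\in Y_T$. Indices with $\theta_j^\star=0$ have no mass under $P_i$ or $Q_y$, and we omit them. Put $z_j=(\theta_j^\star-y)/\sqrt y$ and $\ell_j=\ell(y,\theta_j^\star)$. By Lemma \ref{lem:elem}(b), $|z_j|\le13\lambda$ if $\ell_j\le4\lambda$, and $z_j^2\le Ce^{\ell_j/4}\le Ce^{-\lambda}e^{\ell_j/2}$ otherwise. Splitting $\sum_j(P_i(j)-Q_y(j))z_j$ accordingly,
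\[
\frac{(\theta_i^{\PI}-\theta_\Lambda(y))^2}{y}\le C\lambda^2\,\TV(P_i,Q_y)^2+Ce^{-\lambda}\Big(\E\big[e^{\ell(N_i,\theta_i)/2}\,\big|\,N\big]+R_\Lambda(y)\Big).
\]
Sum over $i$ with $N_i\in Y_T$ and take expectations. By Lemmas \ref{lem:model}(a) and \ref{lem:env}, each term in the parentheses contributes at most $C\sum_j\sum_{y\in Y_T}\kappa_{\theta_j^\star}(y)\le Cn/T^2\le CTe^\lambda$. With \eqref{eq:TV}, the total is at most $CT\lambda^3$. \qed

\section{Proof of the lower bound (Theorem \ref{thm:lower})}

We use well-separated probabilities, which the oracle identifies from the counts, and perturb them by amounts that no estimator can detect. Measuring errors in Hellinger distance allows a separation of a constant number of standard deviations, whatever the value of $k$. Write $\Delta(x,x')=\sum_i(\sqrt{x_i}-\sqrt{x_i'})^2$. By \eqref{eq:identity} and Lemma \ref{lem:elem}(a), for every $p^\star$,
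\begin{equation}\label{eq:lbH}
n\,\reg(\widetilde p)\ge\E\,\Delta(\theta^{\PI},n\widetilde p).
\end{equation}

\subsection{Case I: $n\ge600^3$}

Let $m=\lfloor\frac12\min(k,n^{1/3}/300)\rfloor\ge1$. Put $b_j=aj^2$ for $j\le2m$, with $a$ chosen so that $\sum_jb_j=n$. Then $a\ge n/(2m)^3\ge10^7$. For $\omega\in\{0,1\}^m$ and $l\le m$, set
\[
\theta^\star_{2l-1}=b_{2l-1}+\omega_l\sqrt{b_{2l-1}},\qquad \theta^\star_{2l}=b_{2l}-\omega_l\sqrt{b_{2l-1}},
\]
and let the remaining rates be zero. Flipping $\omega_l$ moves $\sqrt{\theta^\star_{2l-1}}$ by between $1/3$ and $1/2$, and moves $\sqrt{\theta^\star_{2l}}$ by at most $1/2$. The numbers $0,\sqrt{\theta^\star_1},\dots,\sqrt{\theta^\star_{2m}}$ are at least $\sqrt a/2$ apart. Draw $\omega$ uniformly and run the relabeled experiment.

\paragraph{The oracle.}
Fix $\omega$. Any integrable $X\ge0$ satisfies $\E(\sqrt X-\sqrt{\E X})^2\le2\operatorname{Var}\sqrt X$. Applying this given $N$ shows that $\E\Delta(\theta,\theta^{\PI})\le2\E\Delta(\theta,\theta')$ for any rule $\theta'(N)$. Take $\sqrt{\theta'_i}$ to be the nearest to $\sqrt{N_i}$ among the separated numbers above. There is no error when $\theta_i=0$. Otherwise, with $W=|\sqrt{N_i}-\sqrt{\theta_i}|$,
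\[
\big(\sqrt{\theta_i'}-\sqrt{\theta_i}\big)^2\le4W^2\one\{W\ge\sqrt a/4\}\le64W^4/a .
\]
Given $\pi$, in both models $\E W^4\le\E(N_i-\theta_i)^4/\theta_i^2\le3+1/\theta_i\le4$. Thus $\E\Delta(\theta,\theta^{\PI})\le1024m/a$.

\paragraph{The estimator.}
We use Assouad's argument. Fix $\pi$ and all bits except $\omega_l$. The two resulting rate vectors have $\Delta\le1/2$. The Hellinger affinity of the two laws of $N$ is $e^{-\Delta/2}$ in the Poisson model and $(1-\Delta/(2n))^n$ in the multinomial model, so it is at least $3/4$. By Cauchy--Schwarz, the two laws $P,P'$ satisfy $\sum_x\min(P(x),P'(x))\ge\frac12(\frac34)^2\ge\frac14$. Any estimator of $\sqrt{\theta^\star_{2l-1}}$ therefore has average squared error at least $\frac12\cdot\frac14\cdot\frac12(\frac13)^2=\frac1{144}$. Summing over $l$ gives $\E\Delta(\theta,n\widetilde p)\ge m/144$.

Average \eqref{eq:lbH} over $\omega$ and use the triangle inequality:
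\[
n\,\reg(\widetilde p)\ge\tfrac12\E\Delta(\theta,n\widetilde p)-\E\Delta(\theta,\theta^{\PI})\ge\frac m{288}-\frac{1024m}{10^7}\ge c\,(k\wedge n^{1/3}).
\]

\subsection{Case II: $n<600^3$}

Consider $p^\star=(1,0,\dots,0)$ and $p^\star=(\frac12,\frac12,0,\dots,0)$. In either relabeled experiment, each outcome $N=ne_i$ has probability at least $c/k$. At this outcome, $\hp_i^{\PI}$ equals $1$ in the first experiment and $\frac12$ in the second. Adding the two instances of \eqref{eq:lbH} gives $\reg(\widetilde p)\ge c$. \qed

\appendix

\section{Regret without the singleton correction: Proof of Theorem \ref{thm:original}}

In this section constants may depend on $C_0$. Let $\hth^\circ(y)=\theta_\hL(y)+k^{-C_0}\one\{y=0\}$.

\paragraph{Upper bound.}
Since $\hth^\circ\le\hth$, the normalizing constant of $\hp^{\,\circ}$ is at most that of $\hp$. Hence
\[
n\big(r_n(p^\star,\hp^{\,\circ})-r_n(p^\star,\hp)\big)\le\sum_{y=0,1}\E\Big[S_y\log\frac{\hth(y)}{\hth^\circ(y)}\Big].
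\]
By Lemma \ref{lem:npmle}(c), $\hth(0)/\hth^\circ(0)\le\min\{k^{C_0-1},1+e/\Phi_1\}$.

For $y=1$ we may assume $\Phi_1\ge1$. Then $\theta_\hL(1)\ge1/(ek)$ by Lemma \ref{lem:npmle}(c). On $\cE$ we also have $\theta_\hL(1)=2\hF(2)/\hF(1)\ge c\Phi_2/n$ by Lemma \ref{lem:npmle}(b). So $\hth(1)/\hth^\circ(1)$ is always at most $1+ek$, and on $\cE$ it is at most $1+C/\Phi_2$.

In both cases,
\[
\log\frac{\hth(y)}{\hth^\circ(y)}\le C\log k\,\Big(\frac1{\Phi_{y+1}+1}+\one_{\cE^c}\Big).
\]
By Lemma \ref{lem:model}(d) and $S_y\le n$, the sum above is at most $C\log k\,(1+ne^{-n/3})\le C\log k$. Now apply Theorem \ref{thm:main}.

\paragraph{Lower bound.}
If $k\le40000n^4$, then $\log k\le C(k\wedge n^{1/3})$ and Theorem \ref{thm:lower} suffices. For larger $k$, it remains to show that the regret is at least $c\log k/n$.

Let $p_1^\star=1/(2n)$, and spread the remaining mass evenly. Let $\mathcal A=\cE\cap\{\max_iN_i\le1\}$. With probability at least $1/8$, the heavy symbol is seen exactly once and $\cE$ holds. With probability at most $n^2/k\le1/16$, some other symbol repeats. Therefore
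\[
\alpha:=\E[\one_{\mathcal A}S_1/n]\ge\frac1{32n}.
\]
On $\mathcal A$ the NPMLE is the point mass at $q=|N|/k$, as observed in \cite[Appendix B]{HNSW25}. Indeed, for this choice $D(t)\le(1-q+t)e^{q-t}\le1$, so \eqref{eq:kkt} holds. The total mass $M^\circ$ that $\hp^{\,\circ}$ gives to the singletons is then at most $q\le2n/k$. The oracle gives them $\E[S_1/n\,|\,N]$. By convexity and homogeneity of $\ell$,
\[
\E\,\KL(\hp^{\PI}\|\hp^{\,\circ})\ge\ell\big(\alpha,\E[\one_{\mathcal A}M^\circ]\big)\ge\alpha\log\frac{\alpha k}{2en}\ge\frac1{32n}\log\frac k{64en^2}\ge\frac{\log k}{64n}. \qed
\]

\section{Countably infinite alphabets}\label{sec:infinite}

For a distribution $p$ on $\mathbb N$, let $\phi=(\Phi_y)_{y\ge1}$ and $M_y=\sum_ip_i\one\{N_i=y\}$ for $y\ge0$. An estimator is now a probability vector $\widehat M(\phi)$ on $\{0\}\cup\{y\ge1:\Phi_y\ge1\}$. It shares $\widehat M_y$ equally among the symbols seen $y\ge1$ times, and reports $\widehat M_0$ as the missing mass. The oracle is $M^{\PI}=\E_p[M\,|\,\phi]$. On a finite alphabet, $M^{\PI}$ is the vector of class masses of $\hp^{\PI}$. So for a PI estimator, $\E_p\KL(M^{\PI}\|\widehat M)$ is exactly the excess risk in \eqref{eq:identity}.

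\begin{proposition}
In both sampling models, for every $n$ there is an estimator $\widehat M$ such that $\E_p\KL(M^{\PI}\|\widehat M)\le Cn^{-2/3}$ for every distribution $p$ on $\mathbb N$.
\end{proposition}
\begin{proof}
Let $\widehat M^{(k)}(\phi)$ be the class masses of \eqref{eq:est} on the alphabet $[k]$. There are countably many profiles, and each has a compact set of possible estimates. So along a subsequence, $\widehat M^{(k)}(\phi)$ converges for every $\phi$, to a limit $\widehat M(\phi)$.

Given $p$, let $p^{(k)}$ be $p$ conditioned on $[k]$. Then $\|p^{(k)}-p\|_1\to0$, and the two samples can be coupled to agree with probability tending to one. Hence the probability of each profile converges, and so does the oracle at each profile of positive probability under $p$. Apply Theorem \ref{thm:main} to $p^{(k)}$, and pass to the limit by lower semicontinuity of $\KL$ and Fatou's lemma.
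\end{proof}

\end{document}
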